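# GHZ ground states and algebraic entanglement tails in the multi-qudit Rabi model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider any finite number of qubits and qudits, with unequal frequencies and couplings, that share one resonator mode. We bound the distance of the ground state from a Greenberger–Horne–Zeilinger (GHZ) state at finite coupling. We then derive the exact strong-coupling asymptotics of this distance and of the splitting of the ground doublet. Our main result concerns the entanglement left among the atoms. The negativity between a qubit and a qudit was predicted to decay exponentially with the coupling $g$. We prove that this is never the asymptotic law. Between any two groups of atoms the negativity decays as $g^{-8}$, with a positive coefficient that we compute. The only exception is a pair of qubits with different frequency-to-coupling ratios, which becomes exactly separable at a finite coupling.

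## I. Introduction

The quantum Rabi model couples a two-level system to one bosonic mode and is the basic model of light–matter interaction [1]. Superconducting circuits now reach couplings larger than the mode frequency [2]. In this regime the ground state is close to a Schrödinger cat state, and several atoms in one resonator form a natural source of multipartite entanglement.

Shen *et al.* [3] studied a qubit and a $d$-level system (qudit) coupled through a resonator. Using the adiabatic approximation [4] and perturbation theory, they found a ground state of GHZ type. They predicted exponentially small corrections to it, and an exponentially small qubit–qudit negativity. For two and three identical qubits, numerical work reported instead that pairwise entanglement vanishes at a finite coupling [5,6]. For many qubits, the Gaussian exponent of the ground-state splitting [7,8] and the algebraic shift of the ground energy [8] are known from perturbation theory. Rigorous strong-coupling limits have been obtained for a single qubit [9,10]. To our knowledge, the entanglement among the atoms has not been determined in this limit.

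Here we solve this problem for any number of atoms of any dimension. We confirm the GHZ structure with an explicit error bound, but show that its corrections are algebraic. These corrections control the negativity, which behaves differently for $d=2$ and $d\ge3$.

Section II defines the model and gives the results on the ground doublet. Section III treats the negativity, and Sec. IV concludes. All results are analytical, and the proofs are in the appendices.

## II. The multi-qudit Rabi model

We take $n\ge2$ atoms with spins $s_j$, level spacings $\Omega_j>0$ and couplings $g_j>0$. With $\hbar=1$,

$$
H=H_0-V,\qquad H_0=\omega a^\dagger a-2(a+a^\dagger)\sum_j g_jS_j^z,\qquad V=\sum_j\Omega_jS_j^x. \tag{1}
$$

Up to local rotations, the model of Ref. [3] is the case $n=2$, $s_1=1/2$, $s_2=(d-1)/2$. We define

$$
G=\sum_j2s_jg_j,\qquad \gamma_j=g_j/G,\qquad \varepsilon=\omega/G .
$$

By the strong-coupling limit we mean $\varepsilon\to0$ at fixed $\omega$, $\Omega_j$ and $\gamma_j$. The $O(\cdot)$ estimates are uniform when $\Omega_j/\omega$ and $\gamma_j$ range over compact sets of positive values.

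Let $|{\Uparrow}\rangle$ and $|{\Downarrow}\rangle$ be the atomic states with all $S_j^z=s_j$ and all $S^z_j=-s_j$. The lowest energy of $H_0$ is $E_0=-G^2/\omega$. It is attained by

$$
|\mathrm{GHZ}_\pm\rangle=\frac{|{\Uparrow}\rangle|G/\omega\rangle\pm|{\Downarrow}\rangle|-G/\omega\rangle}{\sqrt2}, \tag{2}
$$

where the resonator is in a coherent state.

The Hamiltonian commutes with the parity $\Pi=(-1)^{a^\dagger a}R$, where $R$ reverses all the $S_j^z$ quantum numbers. We write $\psi_\pm$ and $E_\pm$ for the lowest state and energy in the sector $\Pi=\pm1$. By the Perron–Frobenius theorem the ground state is $\psi_+$. The fidelities are $\mathcal F_\pm=|\langle\mathrm{GHZ}_\pm|\psi_\pm\rangle|$.

Our first result holds at finite coupling. Set

$$
\delta=\frac{4g_{\min}(G-g_{\min})}{\omega},\qquad b=\sum_js_j\Omega_j,\qquad \bar\Omega^2=\sum_js_j\Omega_j^2 .
$$

Whenever $\delta>b$, we have (Appendix A)

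$$
1-\mathcal F_\pm^2\le\Big(1+\frac{\bar\Omega^2}{\omega^2}\Big)\frac{\bar\Omega^2}{(\delta-b)^2}. \tag{3}
$$

For example, a qubit and a qutrit with $\Omega_1=0.15\omega$, $\Omega_2=0.1\omega$ and $g_1=g_2=0.5\omega$ have $\mathcal F_\pm^2>0.993$.

The bound (3) decays as $\varepsilon^4$, and this power is optimal. In the strong-coupling limit (Appendix B),

$$
1-\mathcal F_\pm^2=\frac{\omega^2}{32G^2}\sum_j\frac{s_j\Omega_j^2}{g_j^2}+O(\varepsilon^6), \tag{4}
$$

$$
E_\pm=E_0-\frac{\omega}{8G}\sum_j\frac{s_j\Omega_j^2}{g_j}+O(\omega\varepsilon^4). \tag{5}
$$

The exponentially small corrections of Ref. [3] arise from keeping only displaced vacuum states as intermediate states. The excited displaced Fock states dominate at large coupling.

The splitting of the doublet is exponentially small. Including its prefactor, it is (Appendix D)

$$
E_--E_+=\frac{4G}{\sqrt{2\pi}}\,e^{-2G^2/\omega^2}\prod_j\Big(\frac{\pi\Omega_j^2}{8g_jG}\Big)^{s_j}\,[1+o(1)]. \tag{6}
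$$

The exponent agrees with Refs. [7,8]. For two qubits it contains $(g_1+g_2)^2$, in place of the $g_1^2+g_2^2$ of Ref. [3].

## III. Negativity

Let $A$ and $B$ be disjoint, nonempty groups of atoms. Let $\rho$ be their state in $\psi_+$ (or $\psi_-$), after the resonator and all other atoms are traced out. The negativity [11] is $\mathcal N=\mathrm{Tr}(\rho^{T_B})_-$. Here $\mathrm{Tr}(X)_-$ is the sum of the moduli of the negative eigenvalues of $X$.

For a qubit and a qudit, the state (2) has negativity $\frac12e^{-2G^2/\omega^2}$, which is the prediction of Ref. [3]. Transposing a qubit at most doubles the trace norm, so the true value differs from this by at most $2(1-\mathcal F_\pm^2)^{1/2}$. By Eq. (3), the prediction is therefore correct as $\Omega_j\to0$ at fixed coupling. We now show that it fails in the strong-coupling limit, however small the fixed $\Omega_j$ are.

For $j,k\in A\cup B$ we define

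$$
u_j=\frac{\sqrt{2s_j}\,\omega^2\Omega_j}{16\,g_jG^2},\qquad
\mathsf K_{jk}=\begin{cases}\dfrac{\omega^2u_ju_k}{2G(g_j+g_k)}&j,k\text{ in different groups},\\[2mm]0&\text{otherwise}.\end{cases} \tag{7}
$$

Thus $u_j$ is of order $\varepsilon^3$ and $\mathsf K$ is of order $\varepsilon^8$. Let $\mathsf Q=1-uu^T/|u|^2$. The following two statements, proved in Appendix C, cover every choice of $A$ and $B$.

**(i)** Unless $A$ and $B$ are both single qubits,

$$
\mathcal N=\mathrm{Tr}(\mathsf{QKQ})_-+O(\varepsilon^{10}). \tag{8}
$$

The leading term is a strictly positive multiple of $\varepsilon^8$, because $\mathrm{Tr}\,\mathsf{QKQ}=-u^T\mathsf Ku/|u|^2<0$.

**(ii)** If $A$ and $B$ are single qubits, labelled 1 and 2, then

$$
\mathcal N=\max\Big\{0,\ \mathsf K_{12}-\tfrac12(u_1-u_2)^2+O\big(|u_1-u_2|\varepsilon^5+\varepsilon^{10}\big)\Big\}. \tag{9}
$$

For the qubit–qudit model with $d\ge3$, the projector $\mathsf Q$ has rank one and $G=g_1+(d-1)g_2$. Equation (8) becomes

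$$
\boxed{\ \mathcal N=\frac{(d-1)\,\omega^6\,\Omega_1^2\Omega_2^2}{256\,G^5(g_1+g_2)\,\big[\Omega_1^2g_2^2+(d-1)\Omega_2^2g_1^2\big]}+O(\varepsilon^{10}).\ } \tag{10}
$$

The qubit and the qudit are entangled at all sufficiently large couplings.

For $d=2$ the outcome depends on $r=u_1/u_2=\Omega_1g_2/(\Omega_2g_1)$.

- If $r=1$, Eq. (9) shows that Eq. (10) still holds.
- If $r\neq1$, the term $(u_1-u_2)^2\propto\varepsilon^6$ dominates, and $\mathcal N$ is exactly zero beyond a finite coupling. By the Peres–Horodecki criterion [12], the qubits are then separable.

Equation (9) also locates this threshold when $r$ is close to 1. For $n=2$ it is

$$
G_c=\omega\sqrt r/|r-1|. \tag{11}
$$

Precisely, for each $\kappa\in(0,1)$ there is a $G_0$ such that, for $r$ close enough to 1, the qubits are entangled when $G_0\le G\le(1-\kappa)G_c$ and separable when $G\ge(1+\kappa)G_c$.

Identical qubits have $r=1$, so the permanent loss of entanglement reported in Refs. [5,6] cannot be exact. For the resonant model of Ref. [5], Eq. (10) gives $\mathcal N\simeq(\omega/G)^8/128$. This leading term is only about $4\times10^{-6}$ at the reported threshold $G\approx2.6\,\omega$.

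The two behaviours have a simple origin. In each branch of the GHZ state, the atoms follow the resonator coordinate in a nearly product state, as in the Born–Oppenheimer picture [13]. Fluctuations of the coordinate add classical noise of weight $\varepsilon^6$, but only along the direction $u$ among the states one step away from $|{\Uparrow}\rangle$. The kinetic energy of the resonator creates the entangling pair amplitudes $\mathsf K$, which survive in the directions orthogonal to $u$.

For two qubits, and only then, the states one step from $|{\Uparrow}\rangle$ are also one step from $|{\Downarrow}\rangle$. The second branch adds noise along $(u_2,u_1)$ in the same plane, and this masks the entanglement unless $u_1=u_2$.

## IV. Conclusion

We have proved that the multi-qudit Rabi model has a GHZ-like ground state, with infidelity of order $g^{-4}$, and we have found the exact asymptotic splitting of its ground doublet. The GHZ structure does suppress the entanglement among the atoms, but the asymptotic suppression is never exponential. It is complete for a mismatched pair of qubits and follows a $g^{-8}$ law in all other cases. Replacing one qubit of such a pair by a qutrit restores the entanglement.

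Equation (3) is explicit at finite coupling. The other results are asymptotic, and we have not estimated the constants in their error terms. Such estimates, and the effects of anharmonicity and dissipation, are left open.

## Appendix A: Bounds at finite coupling

In the appendices we set $\omega=1$.

Let $P$ project the atoms onto the span of $|{\Uparrow}\rangle$ and $|{\Downarrow}\rangle$, and let $Q=1-P$. On a configuration with $2\sum_jg_jS_j^z=m$, the spectrum of $H_0$ is $-m^2+\{0,1,2,\dots\}$. On the range of $Q$ we have $|m|\le G-2g_{\min}$. Since $\|V\|=b$,

$$
QHQ\ge(E_0+\delta-b)Q .
$$

For $n\ge2$ we have $PVP=0$, so Eq. (2) as a trial state gives $E_\pm\le E_0$. Also $\|V|{\Uparrow}\rangle\|^2=\|V|{\Downarrow}\rangle\|^2=\bar\Omega^2/2$, so $\|QVP\|\le\bar\Omega$.

The eigenvalue equation splits into

$$
(QHQ-E_\pm)Q\psi_\pm=QVP\psi_\pm,\qquad (H_0-E_\pm)P\psi_\pm=PVQ\psi_\pm .
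$$

The first equation gives $\|Q\psi_\pm\|\le\bar\Omega/(\delta-b)$. Within the parity sector and the range of $P$, we have $H_0-E_\pm\ge1$ on the complement of $|\mathrm{GHZ}_\pm\rangle$. By the second equation, the component of $P\psi_\pm$ in this complement has norm at most $\bar\Omega\|Q\psi_\pm\|$. Adding the two squared norms proves Eq. (3).

We also need a gap. For $\lambda=\delta-b-1>0$,

$$
PVQ+QVP\le\lambda Q+(\bar\Omega^2/\lambda)P,
$$

and hence $H\ge(H_0-\bar\Omega^2/\lambda)P+(E_0+1)Q$. By the min–max principle, the second level in each parity sector is at least

$$
E_0+1-\bar\Omega^2/\lambda=E_0+1-O(\varepsilon^2). \tag{A1}
$$

## Appendix B: Expansion of the ground state

We use an exponential ansatz, as in the coupled-cluster method [14], and control its error with Eq. (A1). Let

$$
x=a+a^\dagger,\quad y=x-2G,\quad m_j=s_j-S_j^z,\quad \varphi(y)=(2\pi)^{-1/4}e^{-y^2/4}.
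$$

Then

$$
H-E_0=-\partial_y^2+\tfrac14y^2-\tfrac12+x\Lambda-V,\qquad \Lambda=2\sum_jg_jm_j. \tag{B1}
$$

To a polynomial $F(y,z_1,\dots,z_n)$ we associate the vector $\varphi(y)F(y,S^-)|{\Uparrow}\rangle$. With $\partial_j=\partial/\partial z_j$, the operators $m_j$, $S_j^-$ and $S_j^+$ act on $F$ as $z_j\partial_j$, $z_j$ and $2s_j\partial_j-z_j\partial_j^2$. The oscillator terms act as $\mathcal L=-\partial_y^2+y\partial_y$.

For $F=e^W$, the eigenvalue equation with energy $E_0+\mathcal E$ reads

$$
\mathcal LW-(\partial_yW)^2+\frac{1+\varepsilon y/2}{\varepsilon^2}\mathcal DW-\sum_j\frac{\Omega_j}2\Big\{z_j+2s_j\partial_jW-z_j\big[\partial_j^2W+(\partial_jW)^2\big]\Big\}=\mathcal E, \tag{B2}
$$

where $\mathcal D=4\sum_j\gamma_jz_j\partial_j$.

### 1. Formal solution

We seek formal series $W=\sum_{k\ge2}\varepsilon^kW_k$ and $\mathcal E=\sum_{k\ge2}\varepsilon^k\mathcal E_k$, with real polynomials $W_k$. Consider Eq. (B2) at order $\varepsilon^k$.

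- Its $z$-dependent part fixes the $z$-dependent part of $W_{k+2}$, since $\mathcal D$ is invertible on nonconstant monomials in $z$.
- Its $z$-independent part fixes $\mathcal E_k$ and $W_k(y,0)$, which we take to have zero mean in the weight $\varphi^2$. Indeed, $\mathcal L$ is diagonal on Hermite polynomials and annihilates only constants.

The series therefore exist to all orders. By induction, $W_k$ has degree at most $k/2$ in $z$ and parity $(-1)^k$ in $y$, and $\mathcal E_k=0$ for odd $k$.

Write $W=w(y)+\sum_jf_j(y)z_j+W_{\ge2}$, where $W_{\ge2}$ collects the terms of degree at least two in $z$. Set $t_j=\Omega_j/(8\gamma_j)$. The parts of Eq. (B2) of degree zero and one are

$$
\mathcal Lw-w'^2-\sum_js_j\Omega_jf_j=\mathcal E,
$$

$$
(1+\tfrac12\varepsilon y)f_j=\varepsilon^2t_j-\frac{\varepsilon^2}{4\gamma_j}\Big[\mathcal Lf_j-2w'f_j'+\tfrac12\Omega_jf_j^2+(\text{terms linear in }W_{\ge2})\Big].
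$$

In the part of degree at least two, the only term that does not contain $W_{\ge2}$ is $-(\sum_jf_j'z_j)^2$.

It follows that $f_j=\varepsilon^2t_j+O(\varepsilon^3)$, so $f_j'=O(\varepsilon^3)$ and $W_{\ge2}=O(\varepsilon^8)$. The square bracket is then $O(\varepsilon^3)$, and we obtain

$$
f_j=\varepsilon^2t_jh(y)+O(\varepsilon^5),\qquad h=1-\tfrac12\varepsilon y+\tfrac14\varepsilon^2y^2, \tag{B3}
$$

$$
w=O(\varepsilon^3),\qquad \mathcal E=-\varepsilon^2\sum_js_j\Omega_jt_j+O(\varepsilon^4). \tag{B4}
$$

Applying $\varepsilon^2\mathcal D^{-1}$ to $(\sum_jf_j'z_j)^2=\frac14\varepsilon^6(\sum_jt_jz_j)^2+O(\varepsilon^7)$ gives

$$
W_{\ge2}=\varepsilon^8M+\varepsilon^9M'+O(\varepsilon^{10}),\qquad M=\sum_{j,k}\frac{t_jt_k\,z_jz_k}{16(\gamma_j+\gamma_k)}, \tag{B5}
$$

where $M'$ is odd in $y$.

### 2. Error control

Truncate the series of $e^W$ and $\mathcal E$ after order $\varepsilon^{p+1}$, for any large $p$, and call the resulting vector $U$. The residual $(H-E_0-\mathcal E)U$ is $\varphi$ times a polynomial whose coefficients are $O(\varepsilon^p)$. Its norm is therefore $O(\varepsilon^p)$.

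The vectors $U$ and $\Pi U$ are Gaussians times polynomials, centred at $x=\pm2G$. All cross terms between them are exponentially small, also after tracing out the resonator. The spectral theorem and Eq. (A1) now give

$$
\psi_\pm=\frac{U\pm\Pi U}{\sqrt2\,\|U\|}+O(\varepsilon^p),\qquad E_\pm=E_0+\mathcal E+O(\varepsilon^p). \tag{B6}
$$

Equation (5) follows from Eq. (B4). Moreover,

$$
\langle\varphi,{\Uparrow}|U\rangle=1+O(\varepsilon^6),\qquad \|U\|^2=1+\varepsilon^4\sum_j2s_jt_j^2+O(\varepsilon^6),
$$

which proves Eq. (4).

## Appendix C: Negativity

### 1. The reduced state

From now on $f_j$ and $e^w$ denote their Taylor polynomials through order $\varepsilon^9$. An $O(\cdot)$ term that depends on $y$ is understood to be bounded by a fixed polynomial in $y$ times the stated power. By Eq. (B5),

$$
U=\varphi\,e^we^{\sum_jf_jS_j^-}|{\Uparrow}\rangle+\varphi\,(\varepsilon^8M+\varepsilon^9M')|{\Uparrow}\rangle+O(\varepsilon^{10}).
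$$

The first term is a product state at each $y$, and equals $\varphi|{\Uparrow}\rangle+O(\varepsilon^2)$. When the resonator is traced out, $M'$ contributes nothing at order $\varepsilon^9$, because it is odd in $y$. When the other atoms are traced out, the terms of $M$ that involve them drop out.

Restrict all symbols to $A\cup B$, and write $\overline X=(X+RXR)/2$. Equation (B6) gives

$$
\rho=\sigma+\varepsilon^8\,\overline{M|{\Uparrow}\rangle\langle{\Uparrow}|+\mathrm{h.c.}}+O(\varepsilon^{10}),
$$

$$
\sigma=\overline{\int|v(y)\rangle\langle v(y)|\,d\mu(y)},\qquad |v(y)\rangle=e^{\sum_jf_j(y)S_j^-}|{\Uparrow}\rangle .
$$

Here $d\mu=[1+O(\varepsilon^3)]\varphi^2dy$ is a positive measure. The operator $\sigma$ is a mixture of real product vectors, so $\sigma^{T_B}=\sigma\ge0$.

Let $|j\rangle=S_j^-|{\Uparrow}\rangle/\sqrt{2s_j}$, and note that $u_j=\frac12\varepsilon^3\sqrt{2s_j}\,t_j$. For $j\in A$ and $k\in B$, the partial transpose maps $S_j^-S_k^-|{\Uparrow}\rangle\langle{\Uparrow}|$ to $\sqrt{4s_js_k}\,|j\rangle\langle k|$. Therefore

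$$
\rho^{T_B}=\sigma+\overline{K+K'}+O(\varepsilon^{10}),\qquad K=\sum_{j,k}\mathsf K_{jk}|j\rangle\langle k|. \tag{C1}
$$

The term $K'=O(\varepsilon^8)$ comes from pairs within one group. It has the form $|\cdot\rangle\langle{\Uparrow}|+\mathrm{h.c.}$

### 2. Proof of Eq. (8)

In this case $L'=\sum_{j\in A\cup B}2s_j\ge3$. Put $T=\sum_jt_jS_j^-$, $v_0=e^{\varepsilon^2T}|{\Uparrow}\rangle$ and $v_1=Tv_0$. By Eq. (B3),

$$
v(y)=v_0+\varepsilon^2(h-1)v_1+O(\varepsilon^5). \tag{C2}
$$

Let $\mathcal V$ be the span of $v_0,v_1,Rv_1,Rv_0$. Up to $O(\varepsilon^2)$, these vectors equal $|{\Uparrow}\rangle$, $T|{\Uparrow}\rangle$, $RT|{\Uparrow}\rangle$ and $|{\Downarrow}\rangle$. The latter have $\sum_jm_j=0,\,1,\,L'-1,\,L'$, so they are mutually orthogonal. Call their span $\mathcal V_0$.

Let $\xi$ be a unit vector. If $\xi\perp\mathcal V$, Eq. (C2) gives $\langle\xi|\sigma|\xi\rangle=O(\varepsilon^{10})$. If $\xi\in\mathcal V$, it gives $\langle\xi|\sigma|\xi\rangle\ge c\varepsilon^6$ for some $c>0$. This is because the Gram matrix of $1$ and $\varepsilon^2(h-1)$ in $L^2(\mu)$ has lowest eigenvalue $\varepsilon^6/4+O(\varepsilon^8)$.

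By the min–max principle, $\sigma$ has four eigenvalues that are at least $c\varepsilon^6$, and all the others are $O(\varepsilon^{10})$. Let $\mathcal P$ be the spectral projector on the first four. For $\xi\perp\mathcal V$,

$$
c\varepsilon^6\|\mathcal P\xi\|^2\le\langle\xi|\sigma|\xi\rangle=O(\varepsilon^{10}).
$$

Since the ranks agree, $\mathcal P$ is within $O(\varepsilon^2)$ of the projector on $\mathcal V$, and hence of the projector on $\mathcal V_0$.

Now write $\rho^{T_B}=\mathcal P\sigma\mathcal P+Y$, with $Y=\overline{K+K'}+O(\varepsilon^{10})=O(\varepsilon^8)$. The Cauchy–Schwarz inequality gives

$$
\pm(\mathcal PY\mathcal P^\perp+\mathcal P^\perp Y\mathcal P)\le\tfrac12c\,\varepsilon^6\mathcal P+C\varepsilon^{10}\mathcal P^\perp .
$$

So $\rho^{T_B}$ lies between two block-diagonal operators. Their $\mathcal P$ blocks are positive, and their other blocks are $\mathcal P^\perp Y\mathcal P^\perp\pm C\varepsilon^{10}$. Since $\mathrm{Tr}(\cdot)_-$ is monotone in the operator order,

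$$
\mathcal N=\mathrm{Tr}(\mathcal P^\perp Y\mathcal P^\perp)_-+O(\varepsilon^{10}).
$$

Replacing $\mathcal P^\perp$ by the projector on $\mathcal V_0^\perp$ costs another $O(\varepsilon^{10})$. This projector removes $K'$ and $RK'R$. What remains is two orthogonal copies of $\frac12\mathsf{QKQ}$, one with $\sum_jm_j=1$ and one with $\sum_jm_j=L'-1$. This proves Eq. (8).

### 3. Proof of Eq. (9)

For two qubits $K'=0$. The operator $\rho^{T_B}$ commutes with $R$, so it splits into two $2\times2$ blocks. Their bases are

$$
e_\pm=\frac{|{\uparrow\uparrow}\rangle\pm|{\downarrow\downarrow}\rangle}{\sqrt2},\qquad o_\pm=\frac{|{\downarrow\uparrow}\rangle\pm|{\uparrow\downarrow}\rangle}{\sqrt2}.
$$

The components of $v(y)$ along these vectors are $(1\pm f_1f_2)/\sqrt2$ and $(f_1\pm f_2)/\sqrt2$. In each block of $\sigma$, the $e_\pm$ diagonal entry is $\frac12+O(\varepsilon^4)$ and the off-diagonal entry is $O(\varepsilon^2)$. The Schur complement of the $e_\pm$ entry is

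$$
\tfrac12\min_\lambda\int\big[f_1\pm f_2-\lambda(1\pm f_1f_2)\big]^2d\mu .
$$

The minimizer is $O(\varepsilon^2)$, and $f_1f_2$ is constant up to $O(\varepsilon^5)$. The variance of $h$ is $\frac14\varepsilon^2[1+O(\varepsilon^2)]$. By Eq. (B3), the Schur complement therefore equals

$$
\tfrac12\big\{|u_1\pm u_2|\,[1+O(\varepsilon^2)]+O(\varepsilon^5)\big\}^2 .
$$

The term $\overline K$ adds $\pm\mathsf K_{12}$ to the $o_\pm$ diagonal entry only. The larger eigenvalue of each block is $\frac12+O(\varepsilon^4)$, and the smaller one equals the Schur complement times $1+O(\varepsilon^4)$. The two small eigenvalues of $\rho^{T_B}$ are thus

$$
\tfrac12(u_1\pm u_2)^2\pm\mathsf K_{12}+O\big(|u_1\pm u_2|\varepsilon^5+\varepsilon^{10}\big).
$$

The one with the upper sign is positive, and the other gives Eq. (9).

For $n=2$ the two leading terms of Eq. (9) cancel at $G=G_c$. After division by $u_1u_2/2$, the expression in Eq. (9) is $\varepsilon^2-G_c^{-2}+O(\varepsilon^2/G_c+\varepsilon^4)$. This proves the statement after Eq. (11).

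## Appendix D: Splitting of the doublet

We follow the single-well strategy of Herring and of Helffer and Sjöstrand [15], and derive the estimates that it requires. Wave functions are real and take values in the atomic space, whose inner product is written with a dot. Let $L=\sum_j2s_j$ and $\ell=1/4$.

### 1. The single-well state

Let $\Phi$ be the normalized ground state of $H$ on $x>-\ell$ with $\Phi(-\ell)=0$, and let $E_D$ be its energy. On this half-line, $H_0\ge E_0+G^2/2$ in the configuration $\Downarrow$ for large $G$. The proof of Eq. (A1) then applies with $P=|{\Uparrow}\rangle\langle{\Uparrow}|$, so the second level is again at least $E_0+1-O(\varepsilon^2)$.

Cutting off $U$ smoothly between $x=0$ and $x=1$ costs an exponentially small error. As in Appendix B, we find $\Phi=U/\|U\|+O(\varepsilon^p)$ and $\eta=E_0-E_D=O(\varepsilon^2)$.

The approximation to $\Phi$ also holds pointwise. Indeed, the potential matrix is bounded below by $E_0-\frac12-b$, so any $f$ in the form domain satisfies

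$$
\sup_x|f(x)|^2\le\|f'\|^2+\|f\|^2\le\langle f,(H-E_D)f\rangle+C\|f\|^2. \tag{D1}
$$

Write $\Phi(x)=\varphi(x-2G)\chi(x)$. By Eq. (B1),

$$
(\mathcal L+x\Lambda+\eta)\chi=V\chi,\qquad\chi(-\ell)=0. \tag{D2}
$$

We say that a component of $\chi$ has level $k$ if $\sum_jm_j=k$. At $x=2G$, the degree bound on $W_k$ shows that the level-$k$ components are $O(\varepsilon^{2k})$. The level-zero component is $\chi_0(2G)=1+o(1)$. Let $\beta_k$ be the largest modulus of a level-$k$ component on $[-\ell,2G]$, with $\beta_{L+1}=0$.

For $k\ge1$ we have $2\gamma_{\min}G\le\Lambda\le2G$. The function $\theta=1+e^{-x}$ satisfies $\mathcal L\theta=(2G-x-1)e^{-x}$. Checking the intervals $[-\ell,0]$, $[0,1]$ and $[1,2G]$ separately gives

$$
(\mathcal L+x\Lambda+\eta)\theta\ge cG\,\theta .
$$

Evaluating Eq. (D2) at an extremum of a component of $\chi/\theta$ then yields

$$
\beta_k\le C\varepsilon^{2k}+C\varepsilon(\beta_{k-1}+\beta_{k+1}),\qquad1\le k\le L .
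$$

Iterating these finitely many inequalities gives $\beta_k\le C\varepsilon^k(1+\beta_0)$.

For level zero we now have $|\mathcal L\chi_0|\le C\varepsilon(1+\beta_0)$. Put $\zeta=2G-x$. Then $\mathcal L\ln(1+\zeta)\ge3/4$. The solution of $\mathcal L\bar\chi=0$ with $\bar\chi(-\ell)=0$ and $\bar\chi(2G)=1$ is

$$
\bar\chi=1-\int_0^\zeta e^{t^2/2}dt\Big/\int_0^{2G+\ell}e^{t^2/2}dt .
$$

The maximum principle gives

$$
|\chi_0-\chi_0(2G)\bar\chi|\le C\varepsilon(1+\beta_0)\ln(2+2G).
$$

Hence $\beta_0=O(1)$ and $\beta_k=O(\varepsilon^k)$. Also $\chi_0\to1$ locally uniformly on $x>-\ell$.

### 2. Limit at the barrier

Multiply the level-$k$ components of $\chi$ by $\varepsilon^{-k}$ and call the result $\xi$. It is uniformly bounded on $[-\ell,2G]$. With $V^\pm=\frac12\sum_j\Omega_jS_j^\pm$, Eq. (D2) becomes

$$
\xi''+(2G-x)\xi'=GJ,\qquad J=\Big(2x\sum_j\gamma_jm_j-V^--\varepsilon^2V^++\varepsilon\eta\Big)\xi .
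$$

With $\mathcal K(x,t)=e^{-(x-t)[2G-(x+t)/2]}$, one integration gives

$$
\xi'(x)=\mathcal K(x,-\ell)\,\xi'(-\ell)+G\int_{-\ell}^x\mathcal K(x,t)J(t)\,dt. \tag{D3}
$$

The last term is uniformly bounded on bounded intervals. Integrating Eq. (D3) over $[-\ell,0]$ therefore shows that $\xi'(-\ell)=O(G)$. Consequently $\xi'$ is locally uniformly bounded on $x>-\ell$.

By the Arzelà–Ascoli theorem, every sequence $G\to\infty$ has a subsequence along which $\xi$ converges locally uniformly. Since $G\mathcal K(x,t)$ concentrates at $t=x$ with mass $1/2$, the limit satisfies

$$
\xi'=\Big(x\sum_j\gamma_jm_j-\tfrac12V^-\Big)\xi,\qquad\xi_0=1,
$$

and is bounded on $[0,\infty)$. At each level $k\ge1$ the nonzero homogeneous solutions are unbounded, so the limit is unique by induction on $k$. It is

$$
\xi=e^{\sum_jq_j(x)S_j^-}|{\Uparrow}\rangle,\qquad q_j(x)=\frac{\Omega_j}4\int_x^\infty e^{-\gamma_j(t^2-x^2)/2}dt .
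$$

For this limit,

$$
\xi(0)\cdot R\xi(0)=\prod_j[2q_j(0)]^{2s_j}=\prod_j\Big(\frac{\pi\Omega_j^2}{8\gamma_j}\Big)^{s_j}.
$$

We have $\Phi'(0)=\varphi(2G)[G\chi(0)+\chi'(0)]$, and $R$ maps level $k$ to level $L-k$. Since $\xi'(0)=O(1)$,

$$
\mathcal W\equiv2\,\Phi'(0)\cdot R\Phi(0)=\frac{2G}{\sqrt{2\pi}}e^{-2G^2}\prod_j\Big(\frac{\pi\Omega_j^2}{8g_jG}\Big)^{s_j}[1+o(1)]. \tag{D4}
$$

The bound on $\xi'(-\ell)$ also gives

$$
\alpha^2\equiv|\Phi'(-\ell)|^2=O(G^2e^{-2G^2-G/2})=o(\mathcal W).
$$

### 3. The two parity sectors

Extend $\Phi$ by zero to the whole line, so that $(H-E_D)\Phi=-\Phi'(-\ell)\,\delta(x+\ell)$. Decompose

$$
(1\pm\Pi)\Phi=c_\pm\psi_\pm+r_\pm,\qquad r_\pm\perp\psi_\pm .
$$

By Eq. (B6), $c_\pm=2\langle\psi_\pm,\Phi\rangle\to\sqrt2$. The remainder satisfies

$$
\langle r_\pm,(H-E_D)r_\pm\rangle=-2\,r_\pm(-\ell)\cdot\Phi'(-\ell).
$$

By Eq. (A1), the left side is at least $\|r_\pm\|^2/2$. Equation (D1) then gives $\sup|r_\pm|=O(\alpha)$.

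Pairing $(H-E_D)\Phi$ with $c_\pm\psi_\pm$, we obtain

$$
\tfrac12c_\pm^2(E_\pm-E_D)=\mp\,\Phi'(-\ell)\cdot R\Phi(\ell)+O(\alpha^2).
$$

Finally, $\Phi$ and $\Pi\Phi$ solve the same equation on $[-\ell,\ell]$, with a symmetric potential matrix. Their Wronskian is therefore constant. Comparing its values at $x=-\ell$ and $x=0$ gives $\Phi'(-\ell)\cdot R\Phi(\ell)=\mathcal W$. Hence $E_--E_+=2\mathcal W[1+o(1)]$, which with Eq. (D4) proves Eq. (6).
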